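\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Question}{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\iq}{div}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Generic Inputs and the Power of Integer Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat two problems about computation on the integers with unit-cost division. The first concerns the depth needed to compute $\gcd(a,b)$. Van den Dries and Moschovakis proved a lower bound of order $\log\log a$, one logarithm below Euclid's algorithm. We show that their bound is optimal: $O(\log\log a)$ rounds of remainders and additions always suffice. From the remainder function alone, $O((\log\log a)^2)$ rounds suffice. We then answer a question of L\"urwer-Br\"uggemeier and Ziegler by showing that Horner's rule stays optimal, within a factor of two, when integer division is allowed. Almost all integer polynomials of degree $d$ require $d$ operations, where the previous bound was $\Omega(\log\log d)$. The common method is to compare the computation at an integer input with the computation at a generic one.
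\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mansour, Schieber, and Tiwari showed in \cite{MST} how to prove lower bounds for programs which operate on whole integers at unit cost and may divide with remainder. Such a program can form the quotient $\iq(x,y)=\lfloor x/y\rfloor$ and the remainder $\rem(x,y)=x-y\lfloor x/y\rfloor$, use some of the ring operations, and branch on comparisons. The theory was developed further in \cite{JMW,LM,vdD,DM04,DM09}, and \cite{Mos} gives a general account.

The corresponding model on the real numbers, that of Blum, Shub, and Smale, is better understood, because its operations are algebraic. Calvert, Kramer, and Miller \cite{CKM} exploit this by running a machine on an algebraically independent input. Near such an input the machine follows a single path, and its cells hold fixed rational functions of the input. Facts about the generic run therefore pass to suitably chosen special inputs. Integer division is not algebraic, and it is surprisingly strong: with it, any function on a finite set of integers can be computed in a constant number of steps \cite{LZ}. Nevertheless, the comparison of generic and special inputs survives. Related uses of it on the integers go back to \cite{MST,JMW,vdD}. We will use it for a lower bound and also, less typically, for an upper bound.

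Logarithms are to base $2$ unless otherwise marked. A \emph{round}, applied to a finite set of natural numbers, adjoins $\rem(x,y)$ for all members $x$ and $y$ with $y>0$. A number is \emph{obtained in $t$ rounds} if it is present after $t$ rounds. The following facts are clear, and we use them without comment.

\begin{lemma}
We have $\rem(\lambda x,\lambda y)=\lambda\rem(x,y)$ for real $\lambda>0$, and $\rem(x,y)=x-y$ whenever $y<x<2y$. Every number obtained from $a>b>0$ is a multiple of $\gcd(a,b)$, and every one except $a$ is at most $b$. \qed
\end{lemma}

\begin{defn}
For $a>b>0$, let $D(a,b)$ be the least number of rounds in which $\gcd(a,b)$ is obtained from $\{a,b\}$. Define $D^+(a,b)$ likewise, with each round also adjoining all sums $x+y$.
\end{defn}

Thus $D(a,b)$ is the least nesting depth of a term in $\rem$, $a$, and $b$ whose value is the gcd. Consider the algorithm which performs rounds until it holds a positive number dividing both $a$ and $b$. It computes the gcd and decides coprimality, and only $D(a,b)+O(1)$ of its applications of primitives must be executed in sequence. This quantity is called the \emph{depth} of the computation.

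Van den Dries and Moschovakis \cite{DM04} proved that an algorithm deciding coprimality from comparison, addition, subtraction, $\iq$, and $\rem$ has depth greater than $\frac1{10}\log\log a$ on infinitely many pairs. They conjectured that the true cost of computing the gcd from $\rem$ is of order $\log a$, and Moschovakis \cite{Mos08} describes their depth bound as falling one logarithm short. The first problem is to locate the depth within this gap.

\begin{Question}\label{q:depth}
Can the lower bound $\log\log a$ on depth be improved? Is the worst-case depth at least a power of $\log a$, if only for algorithms which use $\rem$ alone?
\end{Question}

Euclid's algorithm gives $D^+(a,b)\le D(a,b)=O(\log a)$. With multiplication and the constant $1$ the question would be uninteresting, since every integer up to $a$ could then be generated in depth $O(\log\log a)$. Pratt showed that $O(\log\log a)$ well-chosen remainders suffice for consecutive Fibonacci numbers (see \cite{Mos}), but his argument rests on identities special to them. For arbitrary pairs, Bshouty \cite{Bsh} obtained $O(\log a/\log\log a)$ steps using all four arithmetic operations and indirect addressing. The difficulty is to handle every pair without multiplying, and with $\rem$ alone, without any way to make a number larger.

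The second question was posed by L\"urwer-Br\"uggemeier and Ziegler in \cite{LZ}.

\begin{Question}\label{q:horner}
Can every fixed polynomial $p\in\N[X]$ be evaluated at all $x\in\N$ in time $o(\deg p)$ over $(+,-,\times,\iq)$?
\end{Question}

Horner's rule uses $2d$ operations in degree $d$. Constant time suffices on any finite set of inputs, and $O(\log d)$ steps suffice on all inputs if bitwise conjunction is added \cite{LZ}. The lower bound cited in \cite{LZ} is $\Omega(\log\log d)$, from \cite{LM}, so the gap here is doubly exponential.

Section \ref{sec:generic} gives the two lemmas on generic inputs. Section \ref{sec:addition} proves that $D^+(a,b)=O(\log\log a)$, so that the theorem of van den Dries and Moschovakis is optimal up to a constant factor. Section \ref{sec:general} removes addition and proves that $D(a,b)=O((\log\log a)^2)$. Both parts of Question \ref{q:depth} thus have negative answers. We do not determine the exact order of $D$ between $\log\log a$ and its square. Also, a round may contain very many operations, and we make no claim about their total number. Finally, Section \ref{sec:horner} answers Question \ref{q:horner} negatively, with a lower bound of $d$ operations.

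\section{Computations At Generic Inputs}\label{sec:generic}

Every number obtained from a pair $v>w>0$ comes with a \emph{form}, an expression $\alpha v+\beta w$ with $\alpha,\beta\in\Z$. The form of $\rem(x,y)$ is the form of $x$ minus $\lfloor x/y\rfloor$ times the form of $y$. We call $|\beta|$ the \emph{height} of the form. If $w/v$ were irrational, distinct forms would have distinct values. An integer pair imitates such a generic pair until the heights become large.

\begin{lemma}\label{lemma:forms}
Let $m=v/\gcd(v,w)$. Distinct forms of height less than $m/2$ have distinct values. In particular, such a form has nonzero value if its height is nonzero.
\end{lemma}
\begin{proof}
If $\alpha v+\beta w=\alpha'v+\beta'w$, then $v$ divides $(\beta-\beta')w$, so $m$ divides $\beta-\beta'$. Hence $\beta=\beta'$, and then $\alpha=\alpha'$.
\end{proof}

Following forms also gives a quick proof of the known lower bound, in the version which our upper bound will match.

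\begin{prop}[van den Dries and Moschovakis]\label{prop:lower}
If $a^2-2b^2=1$ with $a,b>0$, then $D^+(a,b)\ge\log_3\log_4b$.
\end{prop}
\begin{proof}
Suppose that $|\alpha|,|\beta|\le H\le b/4$, with $\alpha,\beta$ not both zero. Since $|2\alpha^2-\beta^2|\ge1$, we have $|\alpha\sqrt2+\beta|\ge1/(3H)$. Also $|a-b\sqrt2|<1/(2b)$. Therefore
\[ b/(4H)\le|\alpha a+\beta b|\le3Hb. \]
If all coefficients are at most $H$ before a round, then all quotients in that round are at most $12H^2$, and all coefficients after it are at most $13H^3$. So we may take $4H=4^{3^t}$ after $t$ rounds. As long as this is less than $b$, every positive number obtained exceeds $1=\gcd(a,b)$.
\end{proof}

For programs with a single input, the generic input is an indeterminate $X$, thought of as infinitely large and divisible by every integer. A \emph{computation tree} is a finite tree whose nodes either branch on a comparison or apply one of $+,-,\times,\iq,\rem$. The operands are the input, arbitrary integer constants, and earlier results, and we assume that no division by zero occurs. A program which halts within a bounded number of steps unfolds into such a tree. This includes programs with indirect addressing, which amounts to testing addresses for equality.

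For $f,g\in\Q[X]$, write $\quo(f,g)$ and $f\bmod g$ for the polynomial quotient and remainder. The next lemma is essentially in \cite{JMW,MST}. It is the integer counterpart of \cite[Lemma 2.1]{CKM}.

\begin{lemma}\label{lemma:path}
For every computation tree there is an $m>0$ such that all sufficiently large multiples $x$ of $m$ follow the same path. Each value computed on this path is $f(x)$, for some $f\in\Q[X]$ independent of $x$. If the operands of a division are given by $f$ and $g$, then for some $c\in\Q$ the result of $\iq$ is given by $\quo(f,g)+c$, and that of $\rem$ by $(f\bmod g)-cg$.
\end{lemma}
\begin{proof}
We use induction along the path. Ring operations present no problem, nor do comparisons, since the sign of a polynomial is eventually constant. At a division, write $f=Qg+R$ with $\deg R<\deg g$. Replace $m$ by a multiple, so that $Q(x)-Q(0)\in\Z$ whenever $m$ divides $x$. Then
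\[ \lfloor f(x)/g(x)\rfloor=Q(x)-Q(0)+\lfloor Q(0)+R(x)/g(x)\rfloor. \]
The last term is eventually constant, because $R(x)/g(x)$ tends to $0$ and eventually has constant sign. The formula for $\rem$ follows.
\end{proof}

\section{Application to the Remainder with Addition}\label{sec:addition}

We begin with the case in which addition is available. It will be needed only to produce a fixed finite configuration, after which remainders do all the work.

\begin{defn}
For integers $0\le y<u$ and $S\ge1$, the \emph{grid} $K_S(u,y)$ is the set of positive integers up to $Su$ which are congruent to $0$ or to $y$ modulo $u$.
\end{defn}

A grid yields, in a few rounds, all small numbers of much greater height. The argument is a version of the familiar expansion of an integer in base $-q$.

\begin{lemma}\label{lemma:digits}
Let $q\ge2$ and $1\le h\le q$ be integers. Every number $v=iu+jy$ with $i,j\in\Z$, $0<v\le qu$, and $|j|\le q^h$ is obtained from $K_{4q^3}(u,y)$ in $h+1$ rounds.
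\end{lemma}
\begin{proof}
Rescale so that $u=1$. Call $v=i+jy$ \emph{basic} if $-q<j\le1$ and $0<v\le4q^2-1$. Basic numbers are obtained in one round. Indeed, if $j\in\{0,1\}$, then $v$ is in the grid. If $j<0$, choose $Y\in(v,v+1]$ congruent to $y$ modulo $1$. Then $X=v+|j|Y$ is a positive integer, at most $q(v+1)\le4q^3$. So $X$ and $Y$ are in the grid, and $\rem(X,Y)=v$.

Now let $v=i+jy$ be arbitrary with $0<v\le2q$. Put $j'=j-q\lceil j/q\rceil$, so that $-q<j'\le0$. Choose $i'\equiv i\pmod q$ such that $X=i'+j'y$ satisfies
\[ (q+1)v<X\le(q+1)v+q. \]
Since $2q^2+3q\le4q^2-1$, this $X$ is basic. The number
\[ Y=\frac{X-v}{q}=\frac{i'-i}{q}-\lceil j/q\rceil\,y \]
lies in $(v,v+1]$, and $\rem(X,Y)=v$. So $v$ is obtained one round after $X$ and $Y$.

Start with $v\le q$ and $|j|\le q^h$, and make this replacement of $v$ by $Y$ a total of $h$ times. The values stay at most $q+h\le2q$. At the end the coefficient of $y$ is $-1$, $0$, or $1$, so the last number is basic.
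\end{proof}

\begin{prop}\label{prop:grid}
Let $q\ge64$ and $g=\gcd(u,y)$. Then $g,2g,\dots,qg$ are obtained from $K_{4q^3}(u,y)$ in $O(\log\log(u+2))$ rounds, with an absolute implied constant.
\end{prop}
\begin{proof}
Let $r_0=u,\ r_1=y,\ r_2,\dots$ be the sequence of Euclid's algorithm, and let $h_k$ be the height of $r_k$ as a form in $u$ and $y$. Recall that the $h_k$ are nondecreasing and that $h_kr_{k-1}+h_{k-1}r_k=u$. In particular $h_k\le u/r_{k-1}$. Put $S=4q^6$.

Suppose first that $g>u/(2S)$. Then $g$ has a form of height less than $2S$. The numbers $g,\dots,qg$ are at most $qu$ and have height at most $8q^7$. Lemma \ref{lemma:digits}, with $h=13$, produces them in $14$ rounds.

Otherwise, let $u'=r_k$ be the first term which is at most $u/(2S)$. It is positive. Both $u'$ and $w=r_{k-1}$ have height less than $2S$. The numbers
\[ iu'\quad(1\le i\le S)\qquad\text{and}\qquad w+iu'\quad(0\le i<S) \]
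are at most $2u$, and have height at most $2S^2=32q^{12}\le q^{13}$. So they are obtained in $14$ rounds. Let $y'=\rem(w,u')$. As $i$ runs from $0$ to $S-1$, the remainders $\rem(w+iu',Su')$ run through $y',\,y'+u',\dots,y'+(S-1)u'$, however large the quotient of $w$ by $u'$ may be.

Thus in $15$ rounds we have the grid $K_S(u',y')$, with $u'<u$ and $\gcd(u',y')=g$. This is the original situation with $q$ replaced by $q^2$. The second case requires $8q^6\le u$, so it can occur only $O(\log\log(u+2))$ times before the first case applies.
\end{proof}

\begin{thm}\label{thm:addition}
For all $a>b>0$ with $a\ge4$, we have $D^+(a,b)=O(\log\log a)$.
\end{thm}
\begin{proof}
In $21$ rounds, additions produce $K_{2^{20}}(a,b)$. Apply Proposition \ref{prop:grid} with $q=64$.
\end{proof}

By Proposition \ref{prop:lower}, this is the exact worst-case order of $D^+$. Likewise, the lower bound of \cite{DM04} is attained, up to a constant factor, by an algorithm which uses only $+$, $\rem$, and tests for $0$ and $1$.

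\section{Application to the Remainder Alone}\label{sec:general}

\begin{thm}\label{thm:general}
For all $a>b>0$ with $a\ge4$, we have $D(a,b)=O((\log\log a)^2)$.
\end{thm}

Without addition, it is not clear that any grid can be obtained, and for some inputs no large one can. For example, every number obtained from $2^i-1$ and $2^j-1$ has the form $2^k-1$. We will show that either the gcd appears quickly or very many different numbers do. In the second case some of these numbers must be close together, and from them we build a grid.

The first step is the one in which the input is treated as generic. We produce many distinct forms, keeping their heights low enough for Lemma \ref{lemma:forms} to apply.

\begin{lemma}\label{lemma:growth}
Let $v>w>0$ with $\gcd(v,w)\le\sqrt v$, and let $t\ge1$ be an integer with $2^{250t}\le v$. In $10t$ rounds we obtain from $\{v,w\}$ either a positive number at most $v^{0.99}$, or at least $2^{\lfloor t/2\rfloor}$ distinct positive numbers.
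\end{lemma}
\begin{proof}
Assume that the first alternative fails, and put $L=v^{0.01}$. Then every quotient occurring in these rounds is less than $L$. Write $H(X)$ for the height of the form with which $X$ is constructed below.

We define numbers $Y_s$ and sets $A_s$. Start with $Y_{-1}=Y_0=v$, $A_{-1}=\emptyset$, $A_0=\{v\}$, and $Y_1=w$. For $1\le s\le t$ let
\[ A_s=\{\rem(X,Y_s):X\in A_{s-1}\cup A_{s-2}\}. \]
For $s\ge2$, the divisor $Y_s$ is the number $Z_9$ given by
\[ Z_0=\min A_{s-1},\qquad Z_{i+1}=\rem(Y_{s-3},Z_i). \]
Each stage $s$ takes at most $10$ rounds. We prove by induction on $s\ge1$ that all these numbers are positive and that the following hold.
\begin{enumerate}
\item For every $X\in A_{s-1}\cup A_{s-2}\cup\{Y_{s-1}\}$, we have $Y_s<X$ and $H(Y_s)\ge3H(X)$.
\item $|A_s|=|A_{s-1}|+|A_{s-2}|$, and every $X\in A_s$ satisfies $X<Y_s$ and
\[ \tfrac23H(Y_s)\le H(X)\le\tfrac43\,(Y_{s-2}/Y_s)\,H(Y_s). \]
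\item If $s\ge2$, then $H(Y_s)\le(2Y_{s-3}/Y_s)^{10}H(Y_{s-1})$.
\end{enumerate}

First we check that Lemma \ref{lemma:forms} applies throughout stage $s$. This is clear for $s=1$. For $s\ge2$, the earlier instances of (3) telescope to give $H(Y_{s-1})\le2^{10s}L^{30}$. By (1) and (2), all heights before stage $s$ are at most $2L\cdot H(Y_{s-1})$. Each of the ten rounds of the stage multiplies the greatest height by at most $2L$. So every form constructed has height at most
\[ 2^{10t+11}L^{41}<\sqrt v/2, \]
where we used $v^{0.09}\ge2^{22.5t}$. Hence distinct forms have distinct values, and a remainder of nonzero height is positive. The lower bounds on heights given below therefore also establish positivity, one division at a time.

Item (1) is clear for $s=1$. For $s\ge2$, put $W=Y_{s-3}$, $\rho=W/Z_0>1$, and $q_i=\lfloor W/Z_i\rfloor$. By induction,
\[ H(Z_0)\ge\tfrac23H(Y_{s-1})\ge6H(W). \]
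(For $s\le3$ we have $H(W)=0$.) Whenever $H(Z_i)\ge2H(W)$, the equation $Z_{i+1}=W-q_iZ_i$ gives
\[ (q_i-\tfrac12)H(Z_i)\le H(Z_{i+1})\le(q_i+\tfrac12)H(Z_i). \tag{$*$} \]
Now $q_0-\frac12\ge\max(\frac12,\rho/4)$. Also $q_i\ge2$ for $i\ge1$, because $Z_1<W/2$. So ($*$) applies at all nine steps, and
\[ H(Y_s)\ge(3/2)^8\,(\rho/4)\,H(Z_0)\ge4\rho H(Y_{s-1}). \]
Since $Z_0<Y_{s-1}$, the elements of $A_{s-1}$ have height at most $\frac43\rho H(Y_{s-1})$. Those of $A_{s-2}$ have height at most $H(Y_{s-1})$. Moreover $Y_s<Z_0<Y_{s-1}<\min A_{s-2}$. This proves (1). Item (3) follows from the upper bound in ($*$), together with $q_i\le W/Y_s$ and $H(Z_0)\le2(W/Y_s)H(Y_{s-1})$.

For (2), an element of $A_s$ has the form $X-qY_s$, where $1\le q\le Y_{s-2}/Y_s$ and $H(X)\le H(Y_s)/3$. This gives the bounds on its height. Suppose that $X-qY_s=X'-q'Y_s$. Then the two forms are equal, so $|q-q'|H(Y_s)\le\frac23H(Y_s)$. Thus $q=q'$ and $X=X'$. The sets $A_{s-1}$ and $A_{s-2}$ are disjoint, since for $s\ge2$ they lie on opposite sides of $Y_{s-1}$. This completes the induction.

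The sizes $|A_s|$ are therefore the Fibonacci numbers, and $|A_t|\ge2^{\lfloor t/2\rfloor}$.
\end{proof}

\begin{prop}\label{prop:many}
Let $0<b<a<2^n$ with $\gcd(a,b)=1$. In $O(\log^2n)$ rounds we obtain from $\{a,b\}$ either the number $1$, or at least $n^{15}$ distinct positive numbers.
\end{prop}
\begin{proof}
Put $t=2\lceil15\log n\rceil$. Let $v$ be a positive number already obtained, initially $b$.

Suppose that $v\ge2^{250t}$. The numbers $\gcd(v,a)$ and $\gcd(v,b)$ are coprime divisors of $v$, so one of them is at most $\sqrt v$. Hence one of $\rem(a,v)$ and $\rem(b,v)$ can serve as $w$ in Lemma \ref{lemma:growth}. After $10t+1$ rounds we either have the required set, or can replace $v$ by a positive number at most $v^{0.99}$. Such a replacement can occur only $O(\log n)$ times.

Once $v<2^{250t}$, Euclid's algorithm gives $\gcd(v,a)$, and then $\gcd(v,a,b)=1$, in $O(t)$ further rounds.
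\end{proof}

Next we turn many numbers into an arithmetic progression. Here we use the stability of a computation under perturbation. A small change in the arguments of $\rem$ leaves the quotient unchanged, so the change passes linearly to the result.

\begin{lemma}\label{lemma:progression}
Let $n\ge4$ and $N=2^k$. From any set of at least $2400n^2N^3$ positive integers below $2^n$, we obtain in $k+2$ rounds the numbers $z,2z,\dots,Nz$, for some $z>0$.
\end{lemma}
\begin{proof}
Call a set of positive numbers \emph{narrow} if its maximum is at most $3/2$ times its minimum. Differences within a narrow set are remainders. The positive integers below $2^n$ can be partitioned into at most $2n$ narrow sets, so our set has a narrow subset with at least $1200nN^3$ elements.

Let $x$ and $x+z$ be a closest pair in this subset. At least $400nN^3$ of the other elements lie on the same side of the pair. For each of them, its distances to the two members of the pair are $c$ and $c+z$ for some $c\ge z$, and both are obtained in one round. The resulting values of $c$ differ from one another by at least $z$. Choose a narrow set of $200N^3$ of them, and keep every $(100N)$-th element in increasing order. This gives the case $j=0$ of the following statement.

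\smallskip
\emph{There is a narrow set $C_j$ of at least $4^{k-j}$ integers, each at least $40Nz$ and any two at least $100Nz$ apart, such that $c+iz$ is obtained in $j+1$ rounds for all $c\in C_j$ and $0\le i\le2^j$.}
\smallskip

Assume this for some $j<k$, and let $\Delta=\max C_j-\min C_j\ge100Nz$. One of the two extreme elements, say $e$, has distance at least $\Delta/2$ from at least half of the elements $c$ of $C_j$. For such a $c$ and for $0\le i,i'\le2^j$, the larger of $c+iz$ and $e+i'z$ is less than twice the smaller, and they are ordered in the same way as $c$ and $e$. One more round therefore produces $|c-e|+iz$ for all $|i|\le2^j$.

The numbers $|c-e|-2^jz$ lie in $[0.49\Delta,\Delta]$ and are still at least $100Nz$ apart. That interval is the union of two narrow sets. Take $C_{j+1}$ to consist of the numbers lying in the more populous one. This proves the statement for $j+1$.

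Finally, for $c\in C_k$ and $1\le i\le N$, we have $\rem(c+iz,c)=iz$.
\end{proof}

The number $z$ may have little to do with $\gcd(a,b)$. The last lemma lets us bring the original inputs back in.

\begin{lemma}\label{lemma:inject}
Let $n,S\ge2$, and let $x$ and $z$ be positive integers with $(S+1)z\le x<2^n$. From $x$ and $z,2z,\dots,4nSz$ we obtain in two rounds the grid $K_S(z,y)$, where $y\equiv-x\pmod z$.
\end{lemma}
\begin{proof}
Let $k=\lfloor x/z\rfloor$. The product $k(k-1)\cdots(k-S)$ is positive and less than $2^{n(S+1)}$. We use the bound $\lcm(1,\dots,m)\ge2^{m-1}$ (see \cite{Far}), with $m=n(S+1)+1\le2nS$. It shows that some $M\le2nS$ does not divide this product. Then $\rem(k,M)>S$, so the number $Y=\rem(x,Mz)$ satisfies $Sz<Y<Mz$.

Every multiple $iz$ with $Y<iz<2Y$ is available, and $\rem(iz,Y)=iz-Y$. These remainders are all of the positive integers below $Y$ which are congruent to $-x$ modulo $z$.
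\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By rescaling we may assume that $\gcd(a,b)=1$. Let $n$ be the number of binary digits of $a$, which we may assume to be large. Put
\[ q=2^{22}n,\qquad S=4q^3, \]
and let $N$ be the least power of $2$ with $N\ge4nS$. Then $N=O(n^4)$, so $2400n^2N^3\le n^{15}$. By Proposition \ref{prop:many} and Lemma \ref{lemma:progression}, in $O(\log^2n)$ rounds we obtain either $1$, in which case we are done, or a progression $z,2z,\dots,Nz$. Its terms are remainders, so $Nz\le b$.

Lemma \ref{lemma:inject}, with $x=a$, gives a grid $K_S(z,y)$ with $y\equiv-a\pmod z$. Proposition \ref{prop:grid} then gives $z',2z',\dots,qz'$, where $z'=\gcd(z,a)$. Since $q=4n\cdot2^{20}$ and $qz'\le Nz\le b$, we may apply Lemma \ref{lemma:inject} again with $x=b$. This gives $K_{2^{20}}(z',y')$ with $y'\equiv-b\pmod{z'}$. A second use of Proposition \ref{prop:grid} yields
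\[ \gcd(z',b)=\gcd(z,a,b)=1. \]
These last steps take $O(\log n)$ rounds.
\end{proof}

The square in Theorem \ref{thm:general} comes only from the restarts in Proposition \ref{prop:many}, each of which abandons the distinct numbers found so far. Every other part of the proof takes $O(\log\log a)$ rounds. We do not know whether $D(a,b)=O(\log\log a)$.

\section{Polynomial Evaluation}\label{sec:horner}

We now turn to Question \ref{q:horner}. On a finite set of inputs, division can unpack all the coefficients of a polynomial from one large constant. At the generic input of Lemma \ref{lemma:path} it cannot, since there a division contributes just one new parameter, as an addition does. This lets us extend the parameter count by which Belaga \cite{Bel} showed that $d$ additions are necessary over a field (see also \cite[Chapter 5]{BCS}).

\begin{thm}\label{thm:horner}
For each $d\ge1$ there is a nonzero polynomial $\Phi_d\in\Z[P_0,\dots,P_d]$ with the following property. Let $p=\sum p_iX^i\in\Z[X]$ have degree $d$, with $\Phi_d(p_0,\dots,p_d)\ne0$. Then every computation tree which evaluates $p$ on all of $\N$ has a path, followed by infinitely many inputs, with at least $d$ arithmetic operations. If this path has at most $2d$ operations, then at least $d$ of them are among $+,-,\iq,\rem$.
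\end{thm}
\begin{proof}
Take the path given by Lemma \ref{lemma:path}. Its output polynomial agrees with $p$ at infinitely many integers, so it equals $p$. Suppose that the path has at most $2d$ operations, fewer than $d$ of which are among $+,-,\iq,\rem$. It suffices to find a nonzero $\Phi_d$, depending only on $d$, which vanishes at every such $p$.

Represent each nonzero polynomial on the path by its monic scalar multiple. The input is represented by $X$, and the nonzero constants by $1$. An operation with a zero operand or a zero result produces no new monic polynomial, so we ignore it. Suppose that the operands of any other operation are represented by $F$ and $G$. By Lemma \ref{lemma:path}, its result is represented by the monic multiple of
\[ FG,\qquad F+tG,\qquad\quo(F,G)+t,\qquad\text{or}\qquad(F\bmod G)+tG, \]
for some $t\in\Q$, according as the operation is $\times$, $\pm$, $\iq$, or $\rem$. Altogether there are $s<d$ such parameters $t_1,\dots,t_s$.

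Define the \emph{shape} of the path to be the following data: the type of each of these steps, the positions of its operands in the list of monic polynomials, the degree of its result, and the position of the output. All degrees are at most $2^{2d}$, so there are only finitely many shapes.

Fix a shape which occurs, and carry out its steps over the field $\Q(T_1,\dots,T_s)$, with $T_i$ in place of $t_i$. After each step, discard the terms above the prescribed degree, and divide by the coefficient in that degree. We claim that, for every path of this shape, all the resulting coefficients are defined at $(t_1,\dots,t_s)$ and specialize there to the actual coefficients. This follows by induction on the steps. Products, sums, and division by a monic polynomial commute with specialization. The discarded terms specialize to zero, and the coefficient by which we divide specializes to a nonzero number.

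Thus $p_0/p_d,\dots,p_{d-1}/p_d$ are the values of $d$ rational functions in $s<d$ variables, and these functions depend only on the shape. They are algebraically dependent over $\Q$. So some nonzero integer polynomial, depending only on the shape, vanishes at $(p_0/p_d,\dots,p_{d-1}/p_d)$. Multiply these polynomials over all shapes which occur, and clear the powers of $p_d$ from the denominators. The result is the required $\Phi_d$.
\end{proof}

\begin{cor}
Fix $d\ge1$. As $B\to\infty$, all but a proportion $O_d(1/B)$ of the polynomials of degree $d$ with coefficients in $\{1,\dots,B\}$ require at least $d$ operations for their evaluation on $\N$ over $(+,-,\times,\iq,\rem)$, even with arbitrary integer constants. In particular, the answer to Question \ref{q:horner} is negative.
\end{cor}
\begin{proof}
The polynomial $\Phi_d$ has at most $(\deg\Phi_d)B^d$ zeros in $\{1,\dots,B\}^{d+1}$.
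\end{proof}

So the worst-case cost of evaluating an integer polynomial of degree $d$ on all inputs lies between $d$ and $2d$ operations, whether or not integer division is available.

\begin{thebibliography}{99}

\bibitem{Bel} E.\,G. Belaga, Some problems involved in the computation of polynomials, \emph{Dokl. Akad. Nauk SSSR} 123 (1958), 775--777.

\bibitem{Bsh} N.\,H. Bshouty, Euclidean GCD algorithm is not optimal, manuscript, 1989; result as reported in \cite{LZ}.

\bibitem{BCS} P. B\"urgisser, M. Clausen, and M.\,A. Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.

\bibitem{CKM} W. Calvert, K. Kramer, and R. Miller, Noncomputable functions in the Blum-Shub-Smale model, \emph{Logical Methods in Computer Science} 7 (2:15) (2011), 1--20.

\bibitem{vdD} L. van den Dries, Generating the greatest common divisor, and limitations of primitive recursive algorithms, \emph{Found. Comput. Math.} 3 (2003), 297--324.

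\bibitem{DM04} L. van den Dries and Y.\,N. Moschovakis, Is the Euclidean algorithm optimal among its peers?, \emph{Bull. Symbolic Logic} 10 (2004), 390--418.

\bibitem{DM09} L. van den Dries and Y.\,N. Moschovakis, Arithmetic complexity, \emph{ACM Trans. Comput. Logic} 10 (2009).

\bibitem{Far} B. Farhi, An identity involving the least common multiple of binomial coefficients and its application, \emph{Amer. Math. Monthly} 116 (2009), 836--839.

\bibitem{JMW} B. Just, F. Meyer auf der Heide, and A. Wigderson, On computations with integer division, \emph{RAIRO Inform. Th\'eor. Appl.} 23 (1989), 101--111.

\bibitem{LM} K. L\"urwer-Br\"uggemeier and F. Meyer auf der Heide, Capabilities and complexity of computations with integer division, \emph{Proc. STACS 1993}, LNCS 665, 463--472.

\bibitem{LZ} K. L\"urwer-Br\"uggemeier and M. Ziegler, On faster integer calculations using non-arithmetic primitives, \emph{Proc. Unconventional Computation 2008}, LNCS 5204, 111--128; arXiv:0709.0624.

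\bibitem{MST} Y. Mansour, B. Schieber, and P. Tiwari, A lower bound for integer greatest common divisor computations, \emph{J. ACM} 38 (1991), 453--471.

\bibitem{Mos08} Y.\,N. Moschovakis, The axiomatic derivation of absolute lower bounds, lecture at LICS, June 2008.

\bibitem{Mos} Y.\,N. Moschovakis, \emph{Abstract Recursion and Intrinsic Complexity}, Lecture Notes in Logic 48, Cambridge University Press, 2019.

\end{thebibliography}

\end{document}
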